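# A short proof of the Brown–Goodwin classification for standard Levi W-algebras of types B and C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Goodwin classified, by highest weights, the finite dimensional irreducible modules with integral central character over standard Levi finite W-algebras of types B and C. They also computed the action of the component group on these modules. We give a shorter proof of both statements. The classification follows from one symmetry: a Knuth class contains exactly one table whose row lengths are a given rearrangement of its shape, so this table inherits the skew symmetry of the class. The action is found from one invariant of a primitive ideal, the Knuth class of the negative letters.

## 1. Introduction

Let $\mathfrak g=\mathfrak{so}_{2n+1}$ (type B) or $\mathfrak{sp}_{2n}$ (type C). Let $e$ be a special nilpotent element of standard Levi type, with orbit $\mathcal O$. Let $C$ be the component group of its centralizer in the adjoint group.

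The Jordan type $\mathbf p$ of $e$ consists of one part $p_0$ and pairs $p_1,p_1,\dots,p_r,p_r$, with $p_1\le\dots\le p_r$. The part $p_0$ is odd in type B and even, possibly $0$, in type C. Put
$$P=(p_1,\dots,p_r,p_0,p_r,\dots,p_1).$$

For a word $u$ of real numbers, $u^*$ is $u$ reversed and negated. A *row* is a weakly increasing word. A *table* $A=(u_1;\dots;u_k)$ is a list of rows, from top to bottom. Its word is $u_1\cdots u_k$, and $A^*=(u_k^*;\dots;u_1^*)$.

Call $A$ *strict* if, after left justifying it, one can permute letters within rows so that every column strictly decreases downwards, ignoring gaps. This is "justified row equivalent to column strict" in [BG].

Regard an integral weight $\lambda$ as a word of length $n$. Put $w(\lambda)=\lambda\,0\,\lambda^*$ in type B and $w(\lambda)=\lambda\lambda^*$ in type C. An *s-table* is a table $A$ with row lengths $P$ whose word is $w(\lambda_A)$ for an integral weight $\lambda_A$. These form the set $\operatorname{sTab}^{\le}(P)$ of [BG], and they label irreducible highest weight modules $L(A)$ of the finite W-algebra $U(\mathfrak g,e)$. Call $A$ *finite* if $\dim L(A)<\infty$.

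The group $C$ has generators $c_i$. The corresponding operations $A\mapsto c_i\cdot A$ of [BG] are recalled in Section 4.

**Theorem** (Brown–Goodwin [BG, Theorem 1.2]).

**(a)** *Every strict s-table is finite. Every finite dimensional irreducible $U(\mathfrak g,e)$-module with integral central character is $C$-conjugate to $L(A)$ for exactly one strict s-table $A$.*

**(b)** *If $A$ is finite, then $c_i\cdot A$ is defined and $c_i\cdot L(A)\cong L(c_i\cdot A)$.*

*Hence the $L(A)$, for $A$ conjugate under $C$ to a strict s-table, are a complete list, without repetition, of the finite dimensional irreducible modules with integral central character.*

### Earlier work

Brown [Br] treated rectangular Jordan types using twisted Yangians. Brown and Goodwin treated even multiplicities in [BG1, BG2] and the remaining cases in [BG]. Losev and Ostrik [LO] classified the modules with integral central character for all $\mathfrak g$ and $e$, in terms of cells rather than highest weights.

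The proof in [BG] is the only proof of the Theorem known to me. It first settles three rows, using long explicit sequences of $\tau$-equivalences in type B. It then deduces (a) from (b) by induction on $r$ and a case analysis of shapes. An appendix on domino tableaux is needed in type B.

### What is new

1. Part (a) is proved directly, for all $r$ and both types at once. It needs no induction on $r$, no three-row case and no knowledge of the action.
2. In part (b), the invariant of Lemma 3 and the counting in Lemma 5 replace all explicit sequences of $\tau$-equivalences.
3. A check on a single weight replaces the appendix of [BG].
4. The case $p_0=0$ is included. The classification theorems of [Br, BG1] are not used.

We assume only classical tableau combinatorics and the general theory of W-algebras and primitive ideals on which [BG] also rests. No result of [BG] is assumed.

## 2. Tools

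### Words

Write $\equiv$ for Knuth equivalence and $\operatorname{sh}$ for the Robinson–Schensted shape. Both apply to a table through its word. A *chain* is a strictly decreasing subword, and a *triple* is a chain of length three. "Increasing" means weakly increasing. The following facts are classical [Fu, vL2].

**(K1)** Knuth equivalence is compatible with concatenation, with $*$, and with restriction to an interval of letters. Let $\pi=\operatorname{sh}u$. The largest size of a union of $k$ increasing subwords of $u$ is $\pi_1+\dots+\pi_k$. The same holds for chains and the columns of $\pi$ (Greene's theorem). In particular, $\pi_1$ is the least number of chains covering $u$. For a three-row table, $\pi_3$ is the largest number of disjoint triples.

**(K2)** A table is determined by its Knuth class and the shapes of its first $1,2,\dots$ rows. A class of shape $\pi$ contains $K_{\pi\alpha}$ tables with row lengths $\alpha$. The Kostka number $K_{\pi\alpha}$ is symmetric in $\alpha$ and vanishes unless $\pi$ dominates the sorted $\alpha$. Also $K_{\pi\pi}=1$.

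**(K3)** List the letters of a two-row table $(x;y)$ in increasing order, putting those of $x$ first in case of ties. Write $\rangle$ for a letter of $x$ and $\langle$ for a letter of $y$, and match the brackets. The number of matched pairs is the largest number of disjoint chains of length two, and equals the second part of the shape. The unmatched letters read $\rangle^i\langle^j$. The two-row tables equivalent to $(x;y)$ are exactly its *re-splittings*: the matched letters stay in their rows, and the unmatched ones are redistributed to read $\rangle^{i'}\langle^{j'}$.

If the shorter of two adjacent rows is completely matched, the *row swap* moves all unmatched letters into it. This is the "best fit" swap of [BG1, §4]. Write $s_i$ for the swap of rows $i$ and $i+1$.

### W-algebras

Let $I(\lambda)\subset U(\mathfrak g)$ be the annihilator of the irreducible module of highest weight $\lambda-\rho$. Put $I(A)=I(\lambda_A)$, and write $V(I)$ for the associated variety.

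The rows of an s-table correspond to the Jordan blocks of $e$. They define a Levi subalgebra $\mathfrak g_0$ in which $e$ is regular. Their order defines the parabolic subalgebra $\mathfrak q$ used to label modules. The following facts hold for every choice of $\mathfrak q$, and likewise for every reductive Lie algebra.

**(W1)** Each finite dimensional irreducible module with integral central character is $L(A)$ for a unique $A$. Losev's map to primitive ideals sends $L(A)$ to $I(A)$. The table $A$ is finite if and only if $V(I(A))=\overline{\mathcal O}$. (See [BGK, Lo2, MS] and [BG1, §3]; the statements are collected in [BG2, §2].)

**(W2)** On finite dimensional irreducible modules, the fibres of Losev's map are the $C$-orbits [Lo1, Theorem 1.2.2].

**(W3)** Let $\mathfrak p$ be a parabolic subalgebra with Levi factor $\mathfrak l\supseteq\mathfrak g_0$, and let $L$ be finite dimensional and irreducible. Its highest weight space for the centre of $\mathfrak l$ is an irreducible $U(\mathfrak l,e)$-module. It has the same label as $L$ for every $\mathfrak q\subseteq\mathfrak p$, after the usual shift depending only on $\mathfrak p$ [BG1, Theorem 3.2 and Proposition 3.6].

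The module structure in (W3) is given by a projection and a shift canonically attached to $\mathfrak p$, $\mathfrak l$ and the $\mathfrak{sl}_2$-triple of $e$. So the construction commutes with twisting by elements of the Levi subgroup that centralize this triple.

### Primitive ideals

A box $(i,j)$ of a Young diagram is *odd* if $i+j$ is odd, and *even* otherwise. All weights below are integral.

**(P0)** For $\mathfrak{gl}_k$, we have $I(\lambda)=I(\mu)$ if and only if $\lambda\equiv\mu$. The variety $V(I(\lambda))$ is the closure of the orbit of Jordan type $\operatorname{sh}\lambda$. (This is due to Joseph; see [Ja, BMW].)

For our $\mathfrak g$ we use the classification of Barbasch–Vogan [BV] and Garfinkle [Ga] in the following form.

**(P1)** $V(I(\lambda))=\overline{\mathcal O}$ if and only if $\operatorname{sh}w(\lambda)$ has the same odd boxes as $\mathbf p$.

**(P2)** $I(\lambda)$ depends only on the Knuth class of $w(\lambda)$. The classes of words $w(\lambda)$ of shape $\mathbf p$ correspond bijectively to the primitive ideals with integral central character and variety $\overline{\mathcal O}$.

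**(P3)** On regular weights, the relation $I(\lambda)=I(\mu)$ is generated by $\lambda\equiv\mu$ and the moves
$$(\dots,s,t)\leftrightarrow(\dots,s,-t)\ \text{ if }|s|<|t|,\qquad(\dots,s,t)\leftrightarrow(\dots,t,s)\ \text{ if }st<0.$$

*Relation to the sources.* For regular $\lambda$, the Knuth class of $w(\lambda)$ carries the same information as Garfinkle's domino tableau, which has the same shape [vL1, Proposition 4.2.3]. Moving through open cycles changes no odd box and leads to a tableau of special shape. These tableaux parametrize the primitive ideals [Ga, Theorem 3.5.11]. Their shapes parametrize the two-sided cells, hence the associated varieties [BV, McG]. A special partition is determined by its odd boxes. Statement (P3) is Garfinkle's generation theorem, written as in [Pi, §3.2].

By [BV], the variety is the closure of the special orbit with the same odd boxes as $\operatorname{sh}(\lambda\lambda^*)$; see [BMW] for this formulation. In type B this word lacks the central $0$. By the previous paragraph, it is enough to identify the variety for one regular weight with $\operatorname{sh}w(\lambda)=\mathbf p$. Take an s-table with distinct letters in which all letters of each row exceed those of the next. Its shape is $\mathbf p$. Deleting the $0$ shortens the last row of length $p_0$ in $\mathbf p$. That row has odd index and odd length, so the lost box is even, and the orbit is $\mathcal O$.

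*Singular weights.* Let $\tilde\lambda\in W\rho$ lie in the chamber of $\lambda-\varepsilon\rho$ for small $\varepsilon>0$, where $W$ is the Weyl group. Passing to $w(\tilde\lambda)$ breaks the ties of $w(\lambda)$ increasingly from left to right. This preserves shapes and, within a $W$-orbit, both Knuth equivalence and inequivalence.

By the translation principle [Ja], the map $I(\lambda)\mapsto I(\tilde\lambda)$ is well defined, is injective for each central character, and preserves varieties. Moreover, every weight with annihilator $I(\tilde\lambda)$ is $\tilde\mu$ for some $\mu\in W\lambda$. So (P1) and (P2) hold for singular weights too.

## 3. The classification

Following Lascoux and Schützenberger [LS], call a table *frank* if its shape is a rearrangement of its row lengths. The first lemma is theirs; compare [Fu, §A.5].

**Lemma 1.** *Let $\alpha$ be a rearrangement of a partition $\pi$. A Knuth class of shape $\pi$ contains exactly one table with row lengths $\alpha$. All row swaps are defined on these frank tables, and connect them.*

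*Proof.* The first claim is $K_{\pi\alpha}=1$. Suppose two adjacent rows of a frank table both had unmatched letters. Moving all of these into the longer row would give a table in the same class whose lengths are not dominated by $\pi$. This contradicts (K2). So all swaps are defined, and they permute the lengths by adjacent transpositions. ∎

For unimodal lengths the next lemma is [BG1, Theorem 4.6]. We give a direct proof that also covers $P$.

**Lemma 2.** *Suppose the row lengths of a table are unimodal or equal to $P$. Then the table is frank if and only if it is strict.*

*Proof.* If the table is strict, its columns are chains. By (K1), its shape is then dominated by its sorted lengths. By (K2) it is frank.

Conversely, let $A$ be frank. The equivalent frank table with weakly decreasing lengths is strict, since each row is completely matched into the one above. By Lemma 1 we can reach $A$ from it as follows. Move the rows needed for the initial increasing part of the lengths to the top, longest first. For $P$, these have lengths $p_r,\dots,p_1$, and afterwards we move a row of length $p_0$ up to the middle.

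Each nontrivial swap in this process exchanges a longer row $i$ with a shorter row $i+1$, while the lengths of rows $1,\dots,i$ are unimodal. We show that such a swap preserves strictness.

Choose an arrangement with decreasing columns that minimizes the sum of the letters of row $i$ lying over row $i+1$. Suppose a column $X$ has $x,y$ in rows $i,i+1$, and a column $X'$ missing row $i+1$ has $x'$ in row $i$, with $x>x'>y$. Then $X$ is to the left of $X'$, so it meets every row that $X'$ meets.

Among rows $1,\dots,i$, the column $X'$ meets an interval ending at $i$. In each row of this interval, give the smaller of the two letters to $X$ and the larger to $X'$. Termwise minima and maxima of decreasing sequences are decreasing, and $x'>y$. So both columns still decrease. The sum has dropped, a contradiction.

Thus, in the bracket word of rows $i$ and $i+1$, no letter without a vertical partner lies inside a vertical pair. (Among equal letters of row $i$, list the paired ones first.) The letters without a partner therefore cut the word into balanced pieces, so they are the unmatched letters. The swap slides them down one place within their columns, and the columns still decrease. ∎

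Some hypothesis on the lengths is needed: $(3,6;\,5;\,2;\,1,4)$ is frank but not strict.

**Proof of Theorem (a).** A strict s-table has shape $\mathbf p$, so it is finite by (P1) and (W1).

Let $B$ be any finite s-table. By (W1) and (P2), $I(B)=I(\lambda)$ for some $\lambda$ with $\operatorname{sh}w(\lambda)=\mathbf p$. Let $A$ be the unique table with row lengths $P$ in the Knuth class of $w(\lambda)$. Since $P$ is a palindrome and $w(\lambda)^*=w(\lambda)$, the table $A^*$ has the same two properties. Hence
$$A^*=A.$$
As $A$ has the same letters as $w(\lambda)$, it is an s-table. It is strict by Lemma 2. Also $I(A)=I(B)$ by (P2), so $L(A)$ and $L(B)$ are conjugate by (W2).

Two strict s-tables in one orbit are Knuth equivalent by (W2) and (P2). They are therefore equal by Lemma 1. ∎

This argument also proves the corollary in [BG]: the map $A\mapsto I(A)$ is a bijection from strict s-tables onto the primitive ideals with integral central character and variety $\overline{\mathcal O}$.

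## 4. The action, and reduction to three rows

The group $C$ is generated by involutions $c_i$, for the indices $i$ with $p_i\equiv p_0\pmod 2$ and $p_i\ne p_0$. A representative of $c_i$ centralizes the $\mathfrak{sl}_2$-triple and interchanges the Jordan blocks of row $i$ and its mirror row. It acts by a sign on the middle block and trivially on the others.

To form $c_i\cdot A$, swap row $i$ down until it is just above the middle row, making the mirror changes in the lower half. Apply the following operation $\gamma$ to the middle three rows, and swap back.

Put $l=p_i$, $m=p_0$ and $q=\lfloor m/2\rfloor$. Write a three-row s-table as $A=[a|b]$, where $\lambda_A=ab$. Here $a$ is the top row and $b$ is a row of $q$ nonpositive letters.

- **Type C, $l>m$.** For a row $y$ of length $l$, adjoin a letter $0$. Take the largest letter whose deletion leaves a list that can be split into pairs with positive sums. If it exists, negate it in $y$ (do nothing if it is $0$) and sort, obtaining $y^\sharp$ [Br]. Now swap $(a;b)$ to $(x;y)$, and swap $(x;y^\sharp)$ to $(a';b')$. Put $\gamma A=[a'|b']$.

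- **Type B, $l=2d+1<m$.** Write $a=xz^*$. Let $A^-$ be the table $(x;b;z)$ when $x$ has length $d$, and let $A^+$ be this table when $x$ has length $d+1$. Write $A\to B$ if $A^-$ and $B^+$ are strict and $B^+=s_2s_1s_2A^-$. If $A^-$ is strict, $\gamma A$ is the s-table $B$ with $A\to B$. Otherwise $\gamma A$ is the s-table $B$ with $B\to A$, if there is one.

- **In all remaining cases,** $\gamma A=A$.

These are the rules of [BG, §§5–7], with two necessary clarifications of the arXiv text. First, "negative" for letters in the left half of the middle row must be read as "nonpositive". Second, the type B rule there gives no value on some finite tables, such as $[1|{-2}]$ for $\mathfrak{so}_5$. We have set $\gamma A=A$ on those tables, and we prove that their modules are fixed.

**Reduction of (b) to three rows.** We follow the method of [BG2]. Write $\mathfrak g_k$ for $\mathfrak{so}_k$ or $\mathfrak{sp}_k$, according to the type. Let $A$ be finite, and let $A'$ be the label of $L(A)$ for the order in which row $i$ has been moved next to the middle.

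Apply (W3) with $\mathfrak l=\mathfrak{gl}_{p_1+\dots+p_r}\oplus\mathfrak g_{m}$. The tables $A$ and $A'$ label the same finite dimensional $U(\mathfrak l,e)$-module, so their middle rows agree. By (W1) and (P0), their first $r$ rows form Knuth equivalent frank tables. By Lemma 1, $A'$ is obtained from $A$ by the prescribed swaps. The same holds for the labels of $c_i\cdot L(A)$.

Now apply (W3) in the new order, with
$$\mathfrak l=\bigoplus_{1\le j\le r,\ j\ne i}\mathfrak{gl}_{p_j}\ \oplus\ \mathfrak g_{2l+m}.$$
The representative of $c_i$ lies in the last factor, where it generates the component group. Twisting by it therefore changes only the middle three rows of $A'$, and changes them as in the three-row case. So it suffices to prove (b) for $P=(l,m,l)$.

## 5. Three rows

Now $C$ has order two. By (a), an orbit of finite s-tables consists of one frank table and at most one other table. We must show that $\gamma$ interchanges the members of each two-element orbit and fixes all other finite tables.

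The shape of an s-table has at most three rows and dominates $\mathbf p$. By (P1), the table is finite exactly when its shape differs from $\mathbf p$ only in even boxes. In that case each row changes by at most one box. In type C, only the second row of $\mathbf p$ ends in an even box. In type B, only the second row can be extended by an even box. So the finite tables that are not frank are exactly those of shape
$$(l+1,l-1,m)\quad(\text{type C},\ l>m),\qquad(m,l+1,l-1)\quad(\text{type B},\ l<m).\tag{1}$$
In the other cases every orbit is a single table, and (b) holds.

### The invariant

Let $N(\lambda)$ be the subword of $w(\lambda)$ consisting of its negative letters and the zeros among its first $n$ letters. For $A=[a|b]$ we regard it as the table
$$N(A)=\bigl(a_{\le0};\ b;\ (a_{>0})^*\bigr),$$
where a subscript selects the letters satisfying the given inequality.

**Lemma 3.** *If $I(\lambda)=I(\mu)$, then $N(\lambda)\equiv N(\mu)$. Also $I(x\lambda)=I(x\mu)$ in higher rank, for any word $x$ with $x\lambda$ integral.*

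*Proof.* Suppose first that the weights are regular, and consider the generators in (P3). A Knuth equivalence of weights gives one of the words $w(\lambda)$, and so of their negative subwords. The other two moves leave the negative subword unchanged. All three remain valid after adding a prefix.

For singular weights, pass to $\tilde\lambda$ and $\tilde\mu$. The word $N(\lambda)$ occupies the negative positions of $w(\tilde\lambda)$, which gives the first claim. After ties are broken, the letters of $x$ have the same ranks in $w(x\lambda)$ as in $w(x\mu)$, which gives the second. ∎

### Type C

We first recover the two-row rule of [Br].

**Lemma 4.** *Let $y$ be a row of integers of even length $l$, such that $yy^*$ has no increasing subword of length $l+2$. Then $y^\sharp$ is defined, $y^{\sharp\sharp}=y$, and $I(y^\sharp)=I(y)$. If $y^\sharp=y$, then $(y;y^*)$ is frank.*

*Proof.* The bracket word of $N(y)=(y_{\le0};(y_{>0})^*)$ lists the letters of $y$ by decreasing absolute value. Positive letters appear as $\langle$ and the others as $\rangle$. Two letters of opposite kinds have positive sum exactly when the $\langle$ comes first.

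Let the unmatched part be $\rangle^i\langle^j$, so $i+j$ is even. The bracket word of $(y;y^*)$ is that of $N(y)$ followed by its mirror image. Hence $\operatorname{sh}(yy^*)=(l+i,l-i)$, and $i\le1$.

The adjoined $0$ is a final $\rangle$. We seek the largest letter whose deletion leaves every $\rangle$ matched. If $i=j=0$, it is the adjoined $0$, so $y^\sharp=y$. Otherwise it is the first unmatched letter of $y$:

- If $i=0$, deleting this letter works because $j\ge2$. Deleting an earlier $\langle$ does not work.
- If $i=1$, we must delete this $\rangle$ or an earlier one. Deleting this one works because $j\ge1$. It is nonzero because a $\langle$ follows it.

So in these cases $\sharp$ acts on $N(y)$ as the re-splitting $\langle^{\,k}\leftrightarrow\ \rangle\langle^{\,k-1}$, where $k=i+j$. In particular it is an involution that moves $y$.

It remains to compare ideals, and we may assume $i=1$. By (P1) and part (a) for the partition $(l,l)$, we have $I(y)=I(y')$ for a row $y'$ with $i=0$. By Lemma 3 and (K3), $N(y')$ is a re-splitting of $N(y)$. Hence $y'=y^\sharp$. ∎

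**Proof of (b) in type C, $l>m$.** By (P1), if $V(I(\lambda))=\overline{\mathcal O}$ then $\pi=\operatorname{sh}w(\lambda)$ satisfies
$$\pi_1\le l+1,\qquad\pi_2\le l,\qquad\pi_4=0.\tag{2}$$
In particular $\lambda$ has no increasing subword $v$ of length $l+1$, since $v$ and $v^*$ would give $\pi_1+\pi_2\ge2l+2$.

Let $A=[a|b]$ be finite. As in [BG, §5], these bounds show that each step of $\gamma$ is defined.

1. The table $(a;b)$ is frank, so it swaps to some $(x;y)$.
2. By (2), Lemma 4 applies to $y$. Lemma 3 then gives $I(xy^\sharp)=I(xy)=I(A)$.
3. Hence $(x;y^\sharp)$ is frank too, and it swaps to some $(a';b')$.
4. A positive letter $t$ of $b'$ would be matched with a letter $s>t$ of $a'$. The chain $s,t,-t,-s$ would contradict $\pi_4=0$. So $[a'|b']$ is an s-table.

Thus $\gamma$ is an involution of the finite tables, and it preserves each orbit.

Suppose $\gamma A=A$. Then $y^\sharp=y$, so $(y;y^*)$ is frank. The matchings between consecutive rows of $(x;y;y^*;x^*)$ now cover its word by $l$ chains. By (1), $A$ is frank. Therefore $\gamma$ acts nontrivially on every two-element orbit. ∎

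### Type B

Here $l=2d+1$ and $m=2q+1$, with $q>d$. Let $k(A)$ be the length of the top row of $N(A)$. Let $j(A)$ be the number of matched pairs in its lower two rows. The tables $A^\pm$ have unimodal lengths, so for them "strict" and "frank" agree.

**Lemma 5.** *Let $A=[a|b]$ be finite, and put $\nu=\operatorname{sh}N(A)$.*

1. *$A$ is determined, among finite tables, by $k(A)$ and the Knuth class of $N(A)$. Moreover $j(A)+k(A)=n-\nu_1$.*
2. *$k(A)\ge\nu_3$, with equality if $A$ is frank.*
3. *$j(A)\ge d$. If $A$ is frank and $j(A)>d$, then $A^-$ is frank.*

*Proof.* Write $j=j(A)$ and $k=k(A)$.

(1) An increasing subword $v$ of $a_{\le0}b$ gives an increasing subword $v\,0\,v^*$ of $A$. So $v$ has length at most $q$. The top two rows of $N(A)$ therefore have shape $(q,k)$, and (K2) gives the first claim.

The least number of chains covering the lower two rows is $n-k-j$. Such a cover extends to $N(A)$, because the top row is completely matched into $b$. So $\nu_1=n-k-j$.

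(2) Every triple of $N(A)$ meets its top row, so $\nu_3\le k$. If $A$ is frank, it has $l$ disjoint triples. The $k$ triples starting in $a_{\le0}$ lie in $N(A)$, so $\nu_3\ge k$.

(3) Take a largest family of disjoint triples in $A$. It has at least $2d$ members, by (1) at the start of this section. Sorting their letters within each row, we may assume the triples are ordered from left to right. At most one uses the central $0$. Applying $*$ if necessary, we may assume the first $d$ pass through $b$. These end in negative letters, so $j\ge d$.

Suppose $A$ is frank, and write $A^-=(x;b;z)$. The triples exhaust the outer rows of $A$, so the first $d$ lie in $A^-$ and exhaust $x$. The row $z$ consists of the $d+1$ smallest letters of $a^*$. So if $j>d$, it is completely matched into $b$, as is $x$. Then $A^-$ is covered by $q$ chains and has $d$ disjoint triples. Its shape is therefore $(q,d+1,d)$. ∎

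**Lemma 6.** *If $A^-$ is frank, then $A$ is frank, and $A\to B$ for a finite s-table $B\ne A$ with $N(B)\equiv N(A)$.*

*Proof.* Write $A^-=(x;b;z)$. The letters of $z$ are negative, being matched into $b$. Take $d$ disjoint triples in $A^-$, and let $t$ be the unused letter of $z$. These triples, their mirror images and $(-t,0,t)$ are $l$ disjoint triples in $A$. So $A$ is frank.

Put $(x';b';z')=s_2s_1s_2A^-$, which has lengths $(d+1,q,d)$. The top row changes only once, so $x'$ is $x$ with one letter of $bz$ added. By Lemma 1 this table is also $s_1s_2s_1A^-$, so $z'$ is $z$ with one letter removed. It follows that $b'$ is nonpositive and $x'z'^*$ is a row. So $B=[x'z'^*|b']$ is an s-table with $A\to B$. It differs from $A$ because $k(B)=k(A)+1$.

The rows $x$ and $x'$ have the same positive letters. Hence, by (K1),
$$N(A)=(xbz)_{\le0}\,(x_{>0})^*\ \equiv\ (x'b'z')_{\le0}\,(x_{>0})^*=N(B).$$

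Finally, $B^+$ is strict. Its columns are $d$ triples, one chain of length two, and some single letters. These columns, their mirror images and the central $0$ partition $B$ into chains. By (K1) and (K2), $\operatorname{sh}B$ lies between $(m,l,l)$ and $(m,l+1,l-1)$ in dominance order. It is therefore one of these two shapes, and $B$ is finite. ∎

**Proof of (b) in type B, $l<m$.** Suppose $A^-$ is frank, and take $B$ from Lemma 6. Let $A_0$ be the frank table in the orbit of $B$. Lemma 3 gives $N(A_0)\equiv N(B)\equiv N(A)$, so $A_0=A$ by parts 1 and 2 of Lemma 5. Thus $\{A,B\}$ is an orbit. Since $B$ is not frank, neither is $B^-$, by Lemma 6. So $\gamma$ interchanges $A$ and $B$.

Conversely, let $\{A,B\}$ be a two-element orbit with $A$ frank. Then $N(A)\equiv N(B)$ by Lemma 3. Parts 1 and 2 of Lemma 5 give $k(A)<k(B)$. Parts 1 and 3 then give
$$j(A)>j(B)\ge d,$$
so $A^-$ is frank.

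Hence the pairs $A\to B$ are exactly the two-element orbits. By definition, $\gamma$ fixes every other finite table. This completes the proof of the Theorem. ∎
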